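\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Rational Nori strings and the disk property of coverings of 1-convex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tilde X$ be a covering of a 1-convex surface or, more generally, of a 1-convex manifold with
one-dimensional exceptional set. We prove that $\tilde X$ has the discrete disk property if and only if it
contains no infinite Nori string of rational curves, and that it is then $p_5$-convex. The ``only if'' part
holds for every complex manifold. The ``if'' part fails for two-dimensional exceptional sets, already on
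threefolds.
\end{abstract}

\section{Introduction}

Let $X$ be a 1-convex manifold and $p:\tilde X\to X$ an unbranched covering. The covering need not inherit the
convexity of $X$, because the exceptional set may unwind into an infinite Nori string, a connected non-compact
curve whose irreducible components are compact. When $X$ is a surface, such strings are the only obstruction to
the holomorphic convexity of $\tilde X$ (Napier \cite[Theorem 6.2]{Nap}), and they never obstruct the continuous
disk property (Col\c toiu \cite{Co}). We determine which of them obstruct the discrete disk property.

Col\c toiu and Joi\c ta proved in \cite{CJ1} that a covering of a 1-convex surface has the discrete disk property
when it contains no infinite Nori string of rational curves. In \cite{CJ2} they used explicit polynomials to
construct one 1-convex surface whose universal covering lacks this property. Its exceptional set is a cycle of two
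rational $(-3)$-curves. These results do not decide whether every infinite string of rational curves is an
obstruction, or whether the absence of such strings gives the stronger property of $p_5$-convexity.

Our main result (Theorem \ref{main}) settles both questions: \textit{If $X$ is a 1-convex manifold of any dimension
whose exceptional set is a curve, then $\tilde X$ has the discrete disk property if and only if it is $p_5$-convex,
if and only if it contains no infinite Nori string of rational curves}. Disks may even be replaced by bordered
Riemann surfaces of bounded genus.

We also examine how far this criterion extends. An infinite Nori string of rational curves destroys the discrete
disk property in \textit{every} complex manifold (Theorem \ref{nec}). The criterion for the discrete disk property
holds for coverings of all non-compact holomorphically convex surfaces (Theorem \ref{surf}). It does not hold for
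all 1-convex manifolds: \textit{in each dimension $m\geq 3$ there is a 1-convex manifold with two-dimensional
exceptional set whose universal covering has neither an infinite Nori string of rational curves nor the discrete
disk property} (Theorem \ref{counter}). So the restriction on the exceptional set in Theorem \ref{main} is sharp.
We offer no substitute criterion for exceptional sets of higher dimension.

As in \cite{CJ1}, a plurisubharmonic function from \cite{Co} confines the problem to a neighborhood of the
exceptional curve. There we replace the holomorphically convex coverings of \cite{CJ1} by a count of handles. For
the converse we attach rational curves to a disk one at a time. This uses the standard gluing of sprays from Oka
theory \cite{For} and resembles the smoothing of combs \cite{Ko}, but needs no positivity of the curves. A related
dichotomy appears in \cite{CJ3}, where it is shown that an irreducible surface germ is the target of a locally open
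map from $(\C^2,0)$ exactly when the exceptional curves of a resolution are all rational.

\section{Preliminaries}

Complex manifolds are countable at infinity. Coverings are unbranched, and the manifolds $X$ and $\tilde X$ are
connected. We write $\Delta_r=\{z\in\C:|z|<r\}$, $\Delta=\Delta_1$ and $S^1=\partial\Delta$.

A manifold $X$ is 1-convex if it has a smooth exhaustion function that is strongly plurisubharmonic off a compact
set. Equivalently, $X$ is a proper modification of a normal Stein space at finitely many points. The union of its
compact irreducible analytic subsets of positive dimension is then a compact analytic set, the exceptional set.

A \textit{holomorphic disk} in a complex manifold $M$ is a holomorphic map from a neighborhood of
$\overline\Delta$ to $M$. A \textit{bordered curve} in $M$ is a continuous map $f:\Sigma\to M$, holomorphic in the
interior, where $\Sigma$ is a compact connected Riemann surface with non-empty boundary. Its genus is that of the
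closed surface obtained by capping the boundary circles of $\Sigma$.

\begin{df}[\cite{CJ1}]\label{ddp}
Consider sequences of holomorphic maps $f_n:\Delta_{1+\epsilon}\to M$, with $\epsilon>0$ independent of $n$, which
converge uniformly on $S^1$ and for which $\bigcup_n f_n(\Delta_{1+\epsilon}\setminus\Delta)$ is relatively compact.
$M$ has the discrete disk property if $\bigcup_n f_n(\overline\Delta)$ is relatively compact for every such sequence.
\end{df}

\begin{df}[\cite{DG}]
$M$ is $p_5$-convex if for every compact $K\subset M$ there is a compact $K'\subset M$ that contains
$f(\overline\Delta)$ for every holomorphic disk $f$ with $f(S^1)\subset K$.
\end{df}

Holomorphic convexity implies $p_5$-convexity, which implies the discrete disk property.

\begin{df}
An infinite Nori string in $M$ is a closed, connected, non-compact analytic subset of dimension 1 whose irreducible
components are compact. It is a string of rational curves if every component is rational, i.e. has normalization
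$\PP^1$.
\end{df}

Two points $a,b$ are \textit{joined by a chain of rational curves} if there are points $a=b_0,b_1,\dots,b_l=b$ such
that any two consecutive ones lie on a common rational curve.

The next theorem is due to Siu \cite{Siu} and to Docquier and Grauert \cite{DG}.

\begin{teo}\label{siu}
A locally closed Stein submanifold $C$ of a complex manifold has a Stein open neighborhood in which it is closed.
Moreover, some open neighborhood of $C$ retracts holomorphically onto $C$.
\end{teo}

We need the following result of \cite{Co}; see also \cite[Proposition 1]{CJ1}.

\begin{prop}\label{psh}
Let $X$ be a 1-convex manifold with exceptional set $S$ and $p:\tilde X\to X$ a covering. There is a
plurisubharmonic function $\tilde\phi:\tilde X\to[-\infty,\infty)$ such that
$\{\tilde\phi\leq c\}\setminus p^{-1}(U)$ is relatively compact in $\tilde X$ for every $c\in\R$ and every open
neighborhood $U$ of $S$.
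\end{prop}

The first lemma below is part of \cite[Lemma 4]{CJ1}. It is used only for Theorem \ref{surf}.

\begin{lem}\label{descent}
A complex manifold that has a holomorphically convex covering has the discrete disk property.
\end{lem}

The other two lemmas are standard (cf. \cite{For}), and we recall their proofs.

\begin{lem}\label{spray}
Let $f$ be a holomorphic disk in an $m$-dimensional complex manifold $M$. There are $\eta>0$, a ball $B\subset\C^m$
centered at $0$, and a holomorphic map $\sigma:\Delta_{1+\eta}\times B\to M$ such that $\sigma(z,0)=f(z)$ and
$\partial_u\sigma(z,0)$ is invertible for all $z$.
\end{lem}

\begin{proof}
The graph of $f$ over a slightly larger open disk has a Stein neighborhood in $\C\times M$. The bundle $f^*TM$ is
trivial. By Cartan's Theorem B a frame of it extends to holomorphic vector fields on this neighborhood that are
tangent to the fibers $\{z\}\times M$. Compose their flows for small complex times $u_1,\dots,u_m$.
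\end{proof}

\begin{lem}\label{deform}
Let $q:\cM\to T$ be a holomorphic submersion to an open set $T\subset\C^d$, and $f$ a holomorphic disk in
$q^{-1}(t_0)$. For $t$ near $t_0$ there are holomorphic disks $f_t$ in $q^{-1}(t)$ that tend to $f$ uniformly on
$\overline\Delta$ as $t\to t_0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{spray} in $\cM$. The surjective matrix $\partial_u(q\circ\sigma)(z,0)$ has a holomorphic right
inverse $J(z)$ on $\Delta_{1+\eta}$. By the implicit function theorem the equation $q(\sigma(z,J(z)y))=t$ has a
holomorphic solution $y(z,t)$ with $y(z,t_0)=0$, for $z$ near $\overline\Delta$ and $t$ near $t_0$. Put
$f_t(z)=\sigma(z,J(z)y(z,t))$.
\end{proof}

\section{The Results}

We begin by attaching a rational curve to a disk. The obstruction coming from the negative summands of the tangent
bundle along the curve is absorbed by making the disk branch at its center.

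\begin{lem}\label{glue}
Let $M$ be a complex manifold of dimension $m$ and $r:\PP^1\to M$ a holomorphic map. Write
$r^*TM\cong\bigoplus_{j=1}^m\cO(a_j)$, and let $k\geq 1$ be an integer with $k-1\geq -a_j$ for all $j$. Let $f$ be a
holomorphic disk in $M$ with $f(0)=r(\infty)$. Then for small $\epsilon>0$ there are holomorphic disks $F_\epsilon$
with $F_\epsilon(0)=r(0)$ such that, for every $\delta\in(0,1)$, $F_\epsilon(z)\to f(z^k)$ uniformly on
$\{\delta\leq|z|\leq 1\}$ as $\epsilon\to0$.
\end{lem}

\begin{proof}
\textbf{Step 1.} We set up the gluing equation. Let $\sigma:\Delta_{1+\eta}\times B\to M$ be given by Lemma
\ref{spray} for $f$. Shrink $B$ so that $\sigma_0=\sigma(0,\cdot)$ is biholomorphic onto a neighborhood of
$r(\infty)$. Replacing $r(w)$ by $r(\lambda w)$ with $\lambda$ large, we may assume that $r$ maps
$\{\frac12\leq|w|\leq\infty\}$ into $\sigma_0(\frac12B)$. On this set put $u_0=\sigma_0^{-1}\circ r$, so that
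$u_0(\infty)=0$. Lemma \ref{spray} also gives $R>2$ and $s:\Delta_R\times B'\to M$ with $s(w,0)=r(w)$ and
$\partial_vs(w,0)$ invertible.

We use three Banach spaces of continuous $\C^m$-valued maps, holomorphic in the interior of their domains:
\begin{itemize}
\item $E$ consists of the maps on $\{1\leq|w|\leq2\}$, with the sup norm;
\item $E_+$ consists of the maps on $\{|w|\leq 2\}$ that vanish at $0$, with the sup norm;
\item $E_-$ consists of the maps $u$ on $\{1\leq|w|<\infty\}$ for which the norm $\|u\|=\sup|w|^{1-k}|u(w)|$ is finite.
\end{itemize}
The formula
$$\Psi(t,u,v)(w)=\sigma_0^{-1}\big(\sigma(tw^k,u_0(w)+u(w))\big)-\sigma_0^{-1}\big(s(w,v(w))\big)$$
defines a holomorphic map from a neighborhood of $0$ in $\C\times E_-\times E_+$ to $E$, with $\Psi(0)=0$. Its
derivative at $0$ with respect to $(u,v)$ is
$$(u,v)\mapsto u-Gv,\qquad G(w)=\partial_v(\sigma_0^{-1}\circ s)(w,0).$$

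\textbf{Step 2.} This derivative has a bounded right inverse. Indeed, $G$ is the transition matrix of $r^*TM$
between the frame $\partial_vs(w,0)$ on $\Delta_R$ and the frame $d\sigma_0(u_0(w))$ on $\{\frac12<|w|\leq\infty\}$.
Hence
$$G=G_-\,{\rm diag}(w^{-a_1},\dots,w^{-a_m})\,G_+,$$
where $G_+$ and $G_-$ are holomorphic and invertible on the first and on the second of these sets, respectively.
Given $h\in E$, expand the $j$-th component of $G_-^{-1}h$ in a Laurent series. Let $u'_j$ be the sum of the terms
of degree at most $-a_j$, and let $-w^{-a_j}v'_j$ be the sum of the remaining terms. Then $v'\in E_+$, and
$u'\in E_-$ because $-a_j\leq k-1$. By Cauchy's formula both depend boundedly on $h$. The pair $u=G_-u'$,
$v=G_+^{-1}v'$ satisfies $u-Gv=h$.

By the implicit function theorem, for small $t$ there is a solution of $\Psi(t,u_t,v_t)=0$ with
$\|u_t\|+\|v_t\|\leq C|t|$. We use it only for $t\neq 0$.

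\textbf{Step 3.} Take $t=\epsilon^k$, and fix $\theta>1$ with $\theta^k<1+\eta$. For $1\leq|w|<\theta/\epsilon$ we
have $|tw^k|<1+\eta$ and
$$|u_t(w)|\leq C\epsilon^k(\theta/\epsilon)^{k-1}=C\theta^{k-1}\epsilon.$$
Thus, for small $\epsilon$, the map $\sigma(tw^k,u_0(w)+u_t(w))$ is defined on $\{1<|w|<\theta/\epsilon\}$. It agrees
on $\{1<|w|<2\}$ with the map $s(w,v_t(w))$, which is defined on $\Delta_2$. Together they form a holomorphic map
$\Phi_\epsilon:\Delta_{\theta/\epsilon}\to M$. Put $F_\epsilon(z)=\Phi_\epsilon(z/\epsilon)$. Then
$F_\epsilon(0)=s(0,0)=r(0)$. For $\epsilon<\delta\leq|z|\leq1$ we have
$$F_\epsilon(z)=\sigma\big(z^k,u_0(z/\epsilon)+u_t(z/\epsilon)\big),$$
and the second argument tends to $0$ uniformly.
\end{proof}

\begin{teo}\label{nec}
Let $M$ be a complex manifold.
\begin{enumerate}
\item[i)] Suppose that $a,b\in M$ are joined by a chain of rational curves. For every open neighborhood $W$ of $a$
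and every $\delta\in(0,1)$ there is a holomorphic disk $f$ in $M$ with $f(0)=b$ and
$f(\{\delta\leq|z|\leq1\})\subset W$.
\item[ii)] If $M$ contains an infinite Nori string of rational curves, then $M$ does not have the discrete disk
property.
\end{enumerate}
\end{teo}

\begin{proof}
i) We use induction on the length $l$ of the chain $b_0,\dots,b_l$, for all $\delta$ simultaneously. For $l=0$ take
the constant disk. For $l\geq1$ we may assume $b_{l-1}\neq b$. Choose $r:\PP^1\to M$ with $r(\infty)=b_{l-1}$ and
$r(0)=b$, and then $k$ as in Lemma \ref{glue}. Note that $k$ depends only on $r$. By induction there is a disk $f$
with $f(0)=b_{l-1}$ and $f(\{\delta^k\leq|z|\leq1\})\subset W$. For small $\epsilon$ the disk $F_\epsilon$ of Lemma
\ref{glue} has the required properties.

ii) Fix a point $a$ of the string, and points $b_n$ of the string that leave every compact subset of $M$. Each $b_n$
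is joined to $a$ by a chain of rational curves. Let $W_n$ be a decreasing basis of relatively compact open
neighborhoods of $a$. By i) there are disks $f_n$ with $f_n(0)=b_n$ and
$f_n(\{\frac12\leq|z|\leq1\})\subset W_n$. The maps $z\mapsto f_n(z/2)$ on $\Delta_2$ violate Definition \ref{ddp}.
\end{proof}

The recent preprint \cite{OA} constructs a smooth projective surface whose universal covering contains an infinite
Nori string of rational curves. Granting that construction, Theorem \ref{nec} shows that the universal covering of a
projective surface can fail even the discrete disk property. Nothing below depends on this remark.

We turn to the opposite implication. The idea is that a bordered curve which crosses a non-rational component of
the string has to cover almost all of it, and each such crossing uses up a handle.

\begin{prop}\label{local}
Let $L$ be a compact analytic subset of pure dimension 1 of a complex manifold $X$. Let $p:\tilde X\to X$ be a
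covering such that $\tilde L=p^{-1}(L)$ contains no infinite Nori string of rational curves. Then $L$ has an open
neighborhood $U$ with the following property. For every compact $K\subset\tilde X$ and every integer $g\geq0$ there
is a compact $K'\subset\tilde X$ that contains the image of every bordered curve $f:\Sigma\to\tilde X$ of genus at
most $g$ satisfying
$$f(\partial\Sigma)\subset K,\qquad f(\Sigma)\subset K\cup p^{-1}(U).$$
\end{prop}

\begin{proof}
Fix a complete Riemannian metric on $X$, lift it to $\tilde X$, and write $d$ for the distances.

\textbf{Step 1.} We decompose $L$. Let $R$ be the union of the rational components of $L$, the singular points of
$L$, and one point on each non-rational component. Every connected component of $C=L\setminus R$ is a compact
Riemann surface of positive genus with a non-empty finite set of punctures. Remove from $C$ small disjoint closed
disks centered at the punctures, and call the result $D$. Thus $D$ is open in $L$ and relatively compact in $C$, and
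its components have positive genus. Put $\tilde D=p^{-1}(D)$.

Since $\PP^1$ is simply connected, the irreducible components of $p^{-1}(R)$ are points and compact rational
curves. By hypothesis the connected components of $p^{-1}(R)$ are therefore compact. The set $L\setminus D$ is
obtained from $R$ by attaching finitely many closed disks at their centers. Hence the connected components of
$\tilde L\setminus\tilde D$ are compact as well. We call them \textit{blocks}.

\textbf{Step 2.} We choose $U$. As $C$ is Stein, Theorem \ref{siu} gives a holomorphic retraction $\tau:N\to C$,
where $N$ is an open neighborhood of $C$ in $X\setminus R$. Let $N_0\subset N$ be a compact neighborhood of
$\overline D$ in $X$. The map $L\cup N_0\to L$ equal to the identity on $L$ and to $\tau$ on $N_0$ is continuous.
Since $L$ is a compact polyhedron, this map extends to a continuous map $\rho$ from an open neighborhood of
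$L\cup N_0$ to $L$.

The set $\rho^{-1}(\overline D)\setminus{\rm int}\,N_0$ is closed in that neighborhood and misses $L$. Let $U$ be an
open neighborhood of $L$ that avoids this set, and restrict $\rho$ to $U$. Then $\rho=\tau$ on $\rho^{-1}(D)$. Take
$U$ so small that, for $x\in U$, the distance $d(x,\rho(x))$ is less than 1 and less than the injectivity radius at
$x$. Lifting the short geodesics from $x$ to $\rho(x)$, we obtain a continuous map
$\tilde\rho:p^{-1}(U)\to\tilde L$ with
$$p\circ\tilde\rho=\rho\circ p,\qquad d(x,\tilde\rho(x))<1.$$
It is holomorphic on $\tilde\rho^{-1}(\tilde D)$.

\textbf{Step 3.} We define $K'$. Triangulate $L$ so that $L\setminus D$ is a subcomplex, and lift the triangulation
to $\tilde L$. Let $Q$ be a finite subcomplex of $\tilde L$ that contains all points of $\tilde L$ at distance at
most 2 from $K$. A \textit{piece} is either a block or a connected component of $\tilde D\setminus Q$. The latter are
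called \textit{open pieces}. The pieces are disjoint and each is a union of open simplices, so they form a locally
finite family. They cover $\tilde L\setminus Q$. Two pieces are \textit{adjacent} if their closures meet. Distinct
blocks are never adjacent.

Let $\cP_0$ be the set of relatively compact pieces whose closure meets $Q$. Let $\cP_{i+1}$ consist of $\cP_i$ and
of all relatively compact pieces adjacent to a member of $\cP_i$. Every $\cP_i$ is finite. Let $K'$ be the set of
points at distance at most 1 from the compact set
$$K\cup Q\cup\bigcup_{P\in\cP_{2g+1}}\overline P.$$

\textbf{Step 4.} Let $f$ be as in the statement. The set
$$\Sigma_1=\{x\in\Sigma:d(f(x),K)\geq1\}$$
is a compact subset of the interior of $\Sigma$. The map $h=\tilde\rho\circ f$ is defined on the open set
$f^{-1}(\tilde X\setminus K)\supset\Sigma_1$, and $h(x)\in Q$ whenever $0<d(f(x),K)\leq1$. Hence
$h^{-1}(\tilde L\setminus Q)\subset\Sigma_1$, and $h$ is proper over $\tilde L\setminus Q$.

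Let $P$ be an open piece that meets the image of $h$, and let $\Sigma_P$ be a connected component of $h^{-1}(P)$.
It is an open subset of the interior of $\Sigma$, hence a non-compact Riemann surface. The proper holomorphic map
$h:\Sigma_P\to P$ is therefore non-constant, and so surjective. In particular $P\subset h(\Sigma_1)$. Thus
\textit{every piece met by $h$ is relatively compact}.

Suppose in addition that $\overline P\cap Q=\emptyset$. Then $P$ is a relatively compact component of $\tilde D$,
hence a finite covering of a component $D'$ of $D$. Since $D'$ has positive genus, it carries closed 1-forms
$\alpha,\beta$ with compact support and $\int_{D'}\alpha\wedge\beta\neq0$. Pull them back by the proper
non-constant holomorphic map $p\circ h:\Sigma_P\to D'$. We get closed forms with compact support in $\Sigma_P$ whose
product has non-zero integral. The sets $\Sigma_P$ are disjoint for distinct $P$. So $\nu$ such pieces give a
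subspace of dimension $2\nu$, on which the intersection form is non-degenerate, in the first cohomology of the
capped surface. Thus \textit{$h$ meets at most $g$ open pieces whose closure misses $Q$}.

\textbf{Step 5.} Let $x\in\Sigma$. If $d(f(x),K)\leq1$, or if $h(x)\in Q$, then $f(x)\in K'$. Otherwise join $x$ to
$\partial\Sigma$ by a path. Its image under $h$ reaches $Q$ no later than the first moment when $f$ is at distance 1
from $K$, and until it reaches $Q$ it runs through finitely many pieces. Hence there are pieces $P_0,\dots,P_l$, all
met by $h$, such that $\overline P_0$ meets $Q$, consecutive pieces are adjacent, and $h(x)\in P_l$.

Take $l$ minimal. Then the pieces are distinct and $\overline P_i\cap Q=\emptyset$ for $i\geq1$. As no two blocks
are consecutive, at least $\lfloor l/2\rfloor$ of $P_1,\dots,P_l$ are open pieces. By Step 4, $l\leq 2g+1$ and all
$P_i$ are relatively compact. Therefore $P_l\in\cP_{2g+1}$ and $f(x)\in K'$.
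\end{proof}

\begin{teo}\label{main}
Let $X$ be a 1-convex manifold whose exceptional set has dimension at most 1, for instance a 1-convex surface, and
let $p:\tilde X\to X$ be a covering. The following conditions are equivalent:
\begin{enumerate}
\item[a)] $\tilde X$ contains no infinite Nori string of rational curves;
\item[b)] $\tilde X$ has the discrete disk property;
\item[c)] $\tilde X$ is $p_5$-convex;
\item[d)] for every compact $K\subset\tilde X$ and every $g\geq0$, the images of all bordered curves of genus at most
$g$ with boundary in $K$ lie in one compact subset of $\tilde X$.
\end{enumerate}
\end{teo}

\begin{proof}
The implications d) $\Rightarrow$ c) $\Rightarrow$ b) are immediate, and b) $\Rightarrow$ a) is Theorem \ref{nec}.

Assume a). Let $U$ be the neighborhood of the exceptional set given by Proposition \ref{local}, and let $\tilde\phi$
be as in Proposition \ref{psh}. Choose $c\in\R$ with $\tilde\phi\leq c$ on $K$, and a compact set $K_1$ containing $K$
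and $\{\tilde\phi\leq c\}\setminus p^{-1}(U)$. If $f:\Sigma\to\tilde X$ is a bordered curve with boundary in $K$, then
$\tilde\phi\circ f\leq c$ by the maximum principle. Hence $f(\Sigma)\subset K_1\cup p^{-1}(U)$. Proposition
\ref{local}, applied to $K_1$, gives d).
\end{proof}

For the universal covering the criterion is topological. Condition a) then says that the image of
$\pi_1(R)\to\pi_1(X)$ is finite for every connected component $R$ of the union of the rational curves of $X$. In
particular, the universal covering of a sufficiently small 1-convex neighborhood of an exceptional cycle of rational
curves never has the discrete disk property.

For surfaces, the equivalence of a) and b) does not require 1-convexity.

\begin{teo}\label{surf}
Let $X$ be a non-compact holomorphically convex complex manifold of dimension 2, and let $p:\tilde X\to X$ be a
covering. Then $\tilde X$ has the discrete disk property if and only if it contains no infinite Nori string of
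rational curves.
\end{teo}

\begin{proof}
By Theorem \ref{nec} it suffices to assume that there is no such string and to prove the discrete disk property.
Let $\pi:X\to Y$ be the Remmert reduction and let $f_n$ be a sequence as in Definition \ref{ddp}.

Suppose that $\dim Y=2$, and let $\psi$ be a smooth strongly plurisubharmonic exhaustion of $Y$. The connected
components of $X_c=\{\psi\circ\pi<c\}$ are 1-convex. For large $c$ the circles $f_n(S^1)$ lie in a compact subset of
$p^{-1}(X_c)$, and by the maximum principle the disks $f_n(\overline\Delta)$ lie in $p^{-1}(X_c)$. Apply Theorem
\ref{main} to the finitely many components of $p^{-1}(X_c)$ that meet this compact set.

Now let $Y$ be an open Riemann surface. Let $Y^*$ be the set of regular values of $\pi$, and $g$ the genus of the
regular fibers. We call the connected components of the fibers of $\pi\circ p$ \textit{levels}. Over $Y^*$ the map
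$\pi\circ p$ is a locally trivial smooth fibration with connected total space. So the levels over $Y^*$ form a
connected covering of $Y^*$, and they all cover the fibers of $\pi$ with the same degree $d\leq\infty$.

\textbf{Case 1.} Some level is compact. Then so are the levels near it, and hence $d<\infty$. Let $O$ be a small
disk around a critical value $y$, and let $\tilde O$ be a component of $(\pi\circ p)^{-1}(O)$. It contains a disk,
transversal to the reduced fiber over $y$, which is mapped onto $O$ by $\zeta\mapsto\zeta^\mu$ in suitable
coordinates. The levels in $\tilde O$ over $O\setminus\{y\}$ form a connected covering of $O\setminus\{y\}$, so each
of them meets this disk. Thus $\tilde O\to\pi^{-1}(O)$ has at most $\mu d$ sheets. All levels are therefore compact,
and Stein factorization maps $\tilde X$ properly onto an open Riemann surface. Hence $\tilde X$ is holomorphically
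convex.

In the remaining cases no level is compact. By hypothesis every fiber of $\pi$ then has a non-rational component,
and in particular $g\geq1$.

\textbf{Case 2.} No level is compact and $g=1$. By Kodaira's classification \cite[Chapter V]{BHPV}, all fibers of the
relatively minimal model $X_0\to Y$ are multiples of smooth elliptic curves. Let $\hat Y$ be the universal covering
of the orbifold defined on $Y$ by the multiplicities. It is $\Delta$ or $\C$. The normalization of
$X_0\times_Y\hat Y$ is a covering of $X_0$ and a smooth family of elliptic curves over $\hat Y$. Its universal
covering is an affine line bundle over $\hat Y$, hence is $\hat Y\times\C$. The universal covering of $\tilde X$ maps
properly onto $\hat Y\times\C$, so Lemma \ref{descent} applies.

\textbf{Case 3.} No level is compact and $g\geq2$. If the conclusion fails, we may assume after passing to a
subsequence that $f_n(z_n)$ leaves every compact set, where $z_n\to z_0\in\overline\Delta$. Since $Y$ is Stein, by the
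maximum principle and Montel's theorem we may also assume that $\pi\circ p\circ f_n$ converges locally uniformly on
$\Delta_{1+\epsilon}$ to a map $h$. Let $U$ be given by Proposition \ref{local} for $L=\pi^{-1}(h(z_0))$. It suffices
to find a disk $D$ with $z_0\in D\Subset\Delta_{1+\epsilon}$ such that $\pi^{-1}(h(\overline D))\subset U$ and
$\bigcup_nf_n(\partial D)$ is relatively compact. Indeed, then $f_n(\overline D)\subset p^{-1}(U)$ for large $n$, and
Proposition \ref{local} gives a contradiction.

If $h$ is constant, take $D=\Delta_{1+\epsilon/2}$. Otherwise $\Omega=h^{-1}(Y^*)$ is the complement of a discrete
subset of $\Delta_{1+\epsilon}$. On $\Omega$ the derivatives of $p\circ f_n$ are locally uniformly bounded. If they
were not, Brody's rescaling \cite{Br} would give a non-constant holomorphic map from $\C$ to a regular fiber. Since
$\Omega$ is connected and meets $\Delta_{1+\epsilon}\setminus\Delta$, the maps $f_n$ send each compact subset of
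$\Omega$ into a fixed compact subset of $\tilde X$. Take for $D$ a small disk around $z_0$ with
$\partial D\subset\Omega$.
\end{proof}

Compact surfaces have to be excluded: the covering $\C^2\setminus\{0\}$ of a Hopf surface contains no compact curve
and does not have the discrete disk property.

It remains to show that Theorem \ref{main} fails for two-dimensional exceptional sets. We will link copies of a K3
surface at two points which lie on no rational curve, but which are very well approximated by points joined by
rational curves. The following facts are well known.

\begin{lem}\label{kummer}
Let $E$ be an elliptic curve and $V$ the Kummer surface of $E\times E$. Then $V$ is projective and simply connected,
and it contains only countably many rational curves. Moreover, $V$ has a dense subset any two points of which are
joined by a chain of rational curves.
\end{lem}

\begin{proof}
$V$ is a projective K3 surface, so it is simply connected and not uniruled. A projective surface with uncountably
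many rational curves is uniruled \cite[Section IV.1]{Ko}. For $n\geq1$ the curve $\{(x,nx):x\in E\}$ is invariant
under $-1$ and contains the origin. It therefore gives a rational curve $R_n\subset V$ that meets the exceptional
rational curve over the origin. Multiplication by $n$ maps any non-empty open subset of $E$ onto $E$ when $n$ is
large, so $\bigcup R_n$ is dense.
\end{proof}

\begin{teo}\label{counter}
For every $m\geq3$ there is a 1-convex manifold $X$ of dimension $m$, with exceptional set of dimension 2, whose
universal covering contains no infinite Nori string of rational curves and does not have the discrete disk property.
\end{teo}

\begin{proof}
We take $m=3$ until the last paragraph.

\textbf{Step 1.} We construct a family of threefolds. Let $V$ be as in Lemma \ref{kummer} and put $W=V\times\PP^1$.
For a pair $t=(a,b)$ of distinct points of $V$ let
$$S_t=\big(V\times\{0,\infty\}\big)\cup\big(\{a,b\}\times\PP^1\big).$$
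This is a cycle of four smooth components meeting in four points. Let $H$ be a very ample line bundle on $V$ and
$A=H\boxtimes\cO(1)$. The ideal sheaf $I_t$ of $S_t$ is the product of the ideal sheaves of $V\times\{0,\infty\}$,
$\{a\}\times\PP^1$ and $\{b\}\times\PP^1$. Hence $I_t\otimes A^2$ is generated by global sections.

Fix $t_0=(a_0,b_0)$. By Bertini's theorem there is a section $G$ of $A^3$ whose divisor $Z$ is smooth, avoids the
four singular points of $S_{t_0}$, and is transversal to its components. The same holds for all $t$ in
$T=B_1\times B_2$, where $B_1\ni a_0$ and $B_2\ni b_0$ are small disjoint coordinate balls. Let
$\mathcal S=\{(x,t)\in W\times T:x\in S_t\}$. Blow up $W\times T$ along the disjoint union of submanifolds
$\mathcal S\cap(Z\times T)$, remove the strict transform of $Z\times T$, and call the result $\cM$.

Near a point of the center there are coordinates $(y_1,y_2,y_3,t)$ in which $Z\times T=\{y_3=0\}$ and $\mathcal S$ is
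either $\{y_1=0\}$ or $\{y_1=y_2=0\}$. Over such a chart $\cM$ has the coordinates
\begin{equation}\label{coord}
(y_1/y_3,\,y_2,\,y_3,\,t)\quad\text{or}\quad(y_1/y_3,\,y_2/y_3,\,y_3,\,t),
\end{equation}
respectively. Thus $\cM\to T$ is a submersion. Let $M_t$ be its fiber and $\beta:M_t\to W$ the projection. The strict
transform of $S_t$ lies in $M_t$ and is mapped isomorphically onto $S_t$. We denote it again by $S_t$.

\textbf{Step 2.} $M_t$ is 1-convex with exceptional set $S_t$. Let $s_1,\dots,s_l$ be sections of $A^2$ that generate
$I_t\otimes A^2$. By (\ref{coord}) the quotients $s_i/G$ are holomorphic sections of $\beta^*A^{-1}$ on $M_t$, with
common zero set $S_t$. Together with $\beta$ they embed $M_t$ as a closed submanifold of the total space of
$(A^{-1})^{\oplus l}$. This can be checked locally over $W$. Off $Z$ the image is a graph. Near a point of
$Z\setminus S_t$ it is the closed set $\{G\xi_i=s_i\text{ for all }i\}$, because some $s_i$ does not vanish there.
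Near a point of $Z\cap S_t$, the $s_i/G$ and the quotients $y_j/y_3$ in (\ref{coord}) are linear combinations of one
another, with coefficients holomorphic on an open subset of $W$.

Give $A$ a metric of positive curvature. The squared norm on $(A^{-1})^{\oplus l}$ is a plurisubharmonic exhaustion,
strongly plurisubharmonic off the zero section. Hence
$$\phi_t=\sum_i|s_i/G|^2$$
is a plurisubharmonic exhaustion of $M_t$, strongly plurisubharmonic off $S_t=\{\phi_t=0\}$. This proves the claim. It
also shows that for each $c>0$ the component of $\{\phi_t<c\}$ containing $S_t$ is 1-convex with exceptional set
$S_t$.

\textbf{Step 3.} We choose $t$. Let $D_0,D_\infty\subset\PP^1$ be disjoint open disks around $0$ and $\infty$. The open
sets
$$V\times D_0,\qquad B_1\times\PP^1,\qquad V\times D_\infty,\qquad B_2\times\PP^1$$
form a cycle, and their union $N$ contains $S_t$ for every $t\in T$. Unrolling the cycle gives an infinite cyclic
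covering of $N$. Over $S_t$ it is a doubly infinite chain of alternating copies of $V$ and $\PP^1$. Let
$\cN\subset\cM$ be the preimage of $N\times T$, and $\tilde\cN\to\cN$ the induced covering. Denote their fibers over
$t$ by $\cN_t$ and $\tilde\cN_t$. Fix a complete Riemannian metric on $\tilde\cN$, with distance $d$. For $t=(a,b)$
choose a point $x(t)\in\tilde\cN_t$ over $(a,0)$, continuously in $t$.

Let $T_n$ be the set of $t\in T$ for which $\tilde\cN_t$ contains a holomorphic disk $f$ with
\begin{equation}\label{far}
d(f(z),x(t))<\tfrac1n\ \text{ for }\tfrac12\leq|z|\leq1,\qquad d(f(0),x(t))>n.
\end{equation}
By Lemma \ref{deform}, $T_n$ is open. Suppose that $a$ and $b$ are joined by a chain of rational curves in $V$. Then
$x(t)$ is joined by chains of rational curves in $\tilde\cN_t$ to all points over $(a,0)$. These points form an
infinite closed discrete set, which is unbounded. By Theorem \ref{nec} i), $t\in T_n$. Lemma \ref{kummer} now shows
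that $T_n$ is dense.

By the same lemma, the pairs $(a,b)$ such that neither point lies on a rational curve of $V$ form a countable
intersection of dense open subsets of $T$. By Baire's theorem some such pair $t=(a,b)$ belongs to every $T_n$. Fix
this $t$, and disks $f_n$ in $\tilde\cN_t$ satisfying (\ref{far}).

\textbf{Step 4.} Choose $c>0$ with $\{\phi_t\leq c\}\subset\cN_t$. Let $X$ be the component of $\{\phi_t<c\}$
containing $S_t$, let $X'$ be its preimage in $\tilde\cN_t$, and let $p:\tilde X\to X$ be the universal covering. The
covering $X'\to X$ is connected, so $p$ factors through it.

For large $n$ the image under $f_n$ of the annulus $\{\frac12\leq|z|\leq1\}$ lies in a fixed small ball around $x(t)$
in $X'$. The maximum principle for $\phi_t$ then gives $f_n(\overline\Delta)\subset X'$. Lift these disks to
$\tilde X$ so that the images of the annulus lie in one and the same sheet over the ball. On the annulus the lifts
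$\tilde f_n$ converge uniformly to a point. Their centers leave every compact set, since the points $f_n(0)$ do. The
maps $z\mapsto\tilde f_n(z/2)$ show that $\tilde X$ does not have the discrete disk property.

Every compact curve of $\tilde X$ lies in $p^{-1}(S_t)$. As $V$ and $\PP^1$ are simply connected, the irreducible
components of $p^{-1}(S_t)$ are copies of $V$ and of $\PP^1$. Two components can meet only at a point where one of
them is a copy of $V$, and this point corresponds to $a$ or $b$. No rational curve of that copy passes through it.
Hence every chain of rational curves in $\tilde X$ stays in a single compact component of $p^{-1}(S_t)$, and
$\tilde X$ contains no infinite Nori string of rational curves.

Finally, let $m>3$. The total space of $(\beta^*A^{-1})^{\oplus(m-3)}$ over $M_t$ is a closed submanifold of
$(A^{-1})^{\oplus(l+m-3)}$. Let $\xi$ denote its fiber variable, and let $X_m$ be the component of
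$\{\phi_t+|\xi|^2<c\}$ containing $S_t$. As in Step 2, $X_m$ is 1-convex with exceptional set $S_t$. It contains $X$ as
a closed submanifold and as a deformation retract. Its universal covering therefore contains $\tilde X$ as a closed
submanifold and has the same compact curves as $\tilde X$. So $X_m$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven: \textit{Compact complex surfaces}. Second edition,
Springer, 2004.

\bibitem{Br} R. Brody: Compact manifolds and hyperbolicity. \textit{Trans. Amer. Math. Soc.} \textbf{235} (1978),
213--219.

\bibitem{Co} M. Col\c toiu: Coverings of 1-convex manifolds with 1-dimensional exceptional set. \textit{Comment. Math.
Helv.} \textbf{68} (1993), 469--479.

\bibitem{CJ1} M. Col\c toiu, C. Joi\c ta: The disk property of coverings of 1-convex surfaces. \textit{Proc. Amer.
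Math. Soc.} \textbf{140} (2012), 575--580. Statements are numbered as in arXiv:1104.1077.

\bibitem{CJ2} M. Col\c toiu, C. Joi\c ta: Convexity properties of coverings of 1-convex surfaces. \textit{Math. Z.}
\textbf{275} (2013), 781--792; arXiv:1110.5791.

\bibitem{CJ3} M. Col\c toiu, C. Joi\c ta: On the parametrization of germs of two-dimensional singularities.
\textit{J. Geom. Anal.} \textbf{25} (2015), 2427--2435.

\bibitem{DG} F. Docquier, H. Grauert: Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher
Mannigfaltigkeiten. \textit{Math. Ann.} \textbf{140} (1960), 94--123.

\bibitem{For} F. Forstneri\v c: \textit{Stein manifolds and holomorphic mappings}. Second edition, Springer, 2017.

\bibitem{Ko} J. Koll\'ar: \textit{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem{Nap} T. Napier: Convexity properties of coverings of smooth projective varieties. \textit{Math. Ann.}
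\textbf{286} (1990), 433--479.

\bibitem{OA} OpenAI: A surface counterexample to Shafarevich holomorphic convexity. Preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{Siu} Y.-T. Siu: Every Stein subvariety admits a Stein neighborhood. \textit{Invent. Math.} \textbf{38} (1976),
89--100.

\end{thebibliography}

\end{document}
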